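\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{{\bf Proof.}}{\hfill$\Box$\\}
\newenvironment{definition}{{\vskip 3ex\bf Definition.} }{\\}
\newenvironment{remark}{{\vskip 3ex\bf Remark.} }{\\}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\OP}{\mathbb{O}P}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\coker}{\mathrm{coker}}

\title{On the Bott--Samelson theorem for projective structures and systems of second order ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

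\begin{document}
\maketitle

\begin{abstract}
We study manifolds with a path geometry, for instance a projective structure, whose paths are closed and form a locally trivial family. No variational principle is assumed. We prove that such a manifold has fundamental group of order at most two and the mod 2 cohomology ring of a compact rank one symmetric space.

If the paths are embedded, then the manifold is homotopy equivalent to $\RP^n$ whenever it is not simply connected, and it is homeomorphic to $S^n$ whenever it is simply connected and $n$ is odd.
\end{abstract}

\section{Introduction}
Let $M$ be a connected smooth manifold of dimension $n\geq 2$. A \emph{path geometry} on $M$ is a smooth family of unparametrised, unoriented curves, with exactly one curve through each point in each direction. In local coordinates the curves are the solutions of a system
$$
x''=F(t,x,x'),\qquad x\in\R^{n-1}.
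$$
The main examples are projective structures, whose paths are the geodesics of a linear connection. A path geometry is called \emph{tame Zoll} if the lifts of its paths to the projectivised tangent bundle are the fibres of a smooth circle bundle. We ask which manifolds carry such a structure.

For the geodesics of a Riemannian metric the question goes back to R.~Bott \cite{Bo} and H.~Samelson \cite{S} (see also \cite[Chapter 7]{Be}). In this case $\pi_1(M)$ has order at most two and $M$ has the integral cohomology ring of a compact rank one symmetric space. The theorem was extended to Reeb flows on spherisations, and thus to Finsler metrics, by U.~Frauenfelder, C.~Labrousse and F.~Schlenk \cite{FLS}, and to positive Legendrian isotopies by L.~Dahinden \cite{D}. All these proofs obtain the cohomology of $M$ from the Morse or Floer theory of an action functional. They do not apply to a general linear connection, which has no such functional.

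Zoll projective structures were studied by C.~LeBrun and L.~J.~Mason \cite{LM}, who introduced the notion of tameness. They showed that among closed surfaces only $S^2$ and $\RP^2$ occur. In arbitrary dimension they showed that a tame structure with embedded geodesics forces $M$ to be compact with finite fundamental group. As far as we know, the cohomology of $M$ has not been determined for $n\geq 3$.

In this paper we prove a Bott--Samelson theorem for all tame Zoll path geometries. In place of Morse theory we use the action of $\mathrm{O}(2)$ on the sphere bundle which moves directions along the paths and reverses them. Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a connected manifold of dimension $n\geq2$ with a tame Zoll path geometry. Then $M$ is compact, $\pi_1(M)$ has order at most two, and $H^*(M;\Z_2)$ is isomorphic as a graded ring to the mod 2 cohomology of one of the spaces
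$$
S^n,\qquad \RP^n,\qquad \CP^{n/2},\qquad \HP^{n/4},\qquad \OP^2.
$$
If, in addition, the paths are embedded circles, then:
\begin{itemize}
\item[(a)] if $M$ is not simply connected, it is homotopy equivalent to $\RP^n$;
\item[(b)] if $M$ is simply connected and $n$ is odd, it is homeomorphic to $S^n$.
\end{itemize}
\end{theorem}

In particular there is no tame Zoll projective structure on a product of two manifolds of positive dimension, on a compact Lie group of rank at least two, or on a spherical space form other than $S^n$ and $\RP^n$. In the first part of the theorem the paths may have self-intersections. The assertion about cohomology also holds if exceptional paths of odd multiplicity are allowed (Theorem \ref{cohomology}).

The proof rests on the map $\RP^n\to M$ swept out by the paths through a point. This map is classical in the Riemannian theory \cite{S,Be}, and its mod 2 degree was used for embedded geodesics of a connection in \cite{LM}. We show that the degree remains odd in the presence of self-intersections and of paths of odd multiplicity. Poincar\'e duality then determines the cohomology ring. The fundamental group is found from the Lefschetz formula, applied to a covering of $M$ or to its space of paths.

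Let us stress what is not proved. For simply connected $M$ of even dimension we determine the cohomology ring with coefficients in $\Z_{(2)}$, the rationals with odd denominators, and hence also with coefficients in $\Q$. We obtain the homeomorphism type for $n=4$ and the integral homology for $n=6$. We do not determine the odd-primary part of the ring structure for even $n\geq 6$, and we do not exclude odd torsion for even $n\geq 8$. In this respect the result is weaker than the Riemannian one. In Section~6 we show that the theorem is false for families of oriented paths.

\section{Geometry of Paths}
Let
$$
S=(TM\setminus 0)/\R_+
$$
be the bundle of tangent rays. We denote by $\pi\colon S\to M$ the projection and by $r\colon S\to S$ the antipodal map. The manifold $S$ is connected, since $n\geq 2$. A path geometry is the same as an $r$-invariant line field $\XX$ on $S$ such that
$$
\pi_*(\XX(v))=\R v
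$$
for every $v\in S$. The paths are the projections of the integral lines of $\XX$. This is the usual description of a second order system by a line field together with the vertical distribution $\ker\pi_*$ (see \cite{G}).

A section $X$ of $\XX$ is \emph{positive} if $\pi_*(X(v))$ belongs to the ray $v$ for all $v\in S$. If $X$ is positive then so is $-r_*X$. We write $S^1=\R/2\pi\Z$.

\begin{definition}
A path geometry is \emph{periodic} if some positive section of $\XX$ generates an effective action of $S^1$ on $S$. The order $\mu(v)$ of the isotropy group of $v\in S$ is the \emph{multiplicity} of $v$.
\end{definition}

A tame Zoll path geometry is periodic with $\mu\equiv1$. Indeed, a fibre of the circle bundle in $S/r$ consists of the tangent lines of a closed immersed curve. The two orientations of this curve lift the fibre to two circles in $S$. Hence the integral lines of $\XX$ in $S$ also form a locally trivial family of circles. The least period of a positive section is therefore a smooth function, and a rescaling makes it equal to $2\pi$.

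We first normalise the parametrisation of the paths.

\begin{lemma}\label{normal}
For a periodic path geometry the action $\vp_t$ of $S^1$ can be chosen, without changing the multiplicities, so that
\begin{equation}\label{reverse}
r\circ\vp_t=\vp_{-t}\circ r.
\end{equation}
For this action $\vp_t(v)\neq r(v)$ for all $t$ and $v$.
\end{lemma}
\begin{proof}
Let $X_0$ be a positive section which generates an effective action $\psi_t$. Set $Y=X_0-r_*X_0$. Then $Y=fX_0$ with $f>0$, and $r_*Y=-Y$. The function
$$
T(v)=\int_0^{2\pi}\frac{dt}{f(\psi_t(v))}
$$
is smooth and constant on the orbits. It equals $\mu(v)$ times the least period of $v$ under the flow of $Y$. The points $v$ and $r(v)$ have the same least period. The set $\{\mu=1\}$ is open and dense, because the action is effective and $S$ is connected. Hence $T\circ r=T$ on a dense set, and thus everywhere. The flow $\vp_t$ of
$$
X=\frac{T}{2\pi}\,Y
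$$
has least period $2\pi/\mu(v)$ at $v$. Moreover $r_*X=-X$, which gives \eqref{reverse}.

Assume that $\vp_t(v)=r(v)$ and put $w=\vp_{t/2}(v)$. Then $r(w)=\vp_{-t/2}(r(v))=w$. This is impossible.
\end{proof}

In the sequel $\vp_t$ always satisfies \eqref{reverse}. Note that all multiplicities are odd if and only if $\vp_\pi$ has no fixed point.

\section{Space of Chords}
We fix a periodic path geometry and consider pairs of points on a common path.

\begin{definition}
The \emph{space of chords} is the $2n$-dimensional manifold
$$
C=(S\times S^1)\big/\,(v,t)\sim(r(v),-t).
$$
We denote by $C_0$ the hypersurface $\{t=0\}$ in $C$.
\end{definition}

By \eqref{reverse} the formulae
$$
e[v,t]=\big(\pi(v),\pi(\vp_t(v))\big),\qquad \sigma[v,t]=[\vp_t(v),-t]
$$
define a smooth map $e\colon C\to M\times M$ and a smooth involution $\sigma$ of $C$. The involution exchanges the two components of $e$. The first component is a fibre bundle with compact fibres $C(p)$, $p\in M$. Thus $e$ is proper, even though $M$ is not yet known to be compact.

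\begin{lemma}\label{free}
If all multiplicities are odd, then $\sigma$ acts freely on $C\setminus C_0$.
\end{lemma}
\begin{proof}
Let $[v,t]$ be fixed by $\sigma$, where $t\neq0$. Then $(\vp_t(v),-t)$ equals $(r(v),-t)$ or $(v,t)$. The first case is excluded by Lemma \ref{normal}. In the second case $t=\pi$ and $\vp_\pi(v)=v$, so that $\mu(v)$ is even.
\end{proof}

\begin{proposition}\label{degree}
If all multiplicities are odd, then every regular value of $e$ has an odd number of preimages. If the geometry is tame Zoll and the paths are embedded, then some regular value outside the diagonal has exactly one preimage.
\end{proposition}
\begin{proof}
The map $e$ is proper and $M\times M$ is connected, so the parity does not depend on the regular value. We fix $p\in M$ and compute it near $(p,p)$. We use a chart centred at $p$ and write
$$
e^{-1}(p,p)=K_0\cup K,\qquad K_0=C_0\cap C(p),\qquad K\subseteq C\setminus C_0.
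$$

{\bf Short chords.}
In the chart a point of $S$ is a pair $(x,u)$, where $u\in\R^n$ is a unit vector. For small $t$ we have
$$
\pi(\vp_t(x,u))=x+t\,w(x,u,t),
$$
where $w$ is smooth and $w(x,u,0)$ is a positive multiple of $u$. Equation \eqref{reverse} gives $w(x,-u,-t)=-w(x,u,t)$. Consider the map
$$
(x,u,t)\mapsto\left(x,\frac{w}{|w|},\,t|w|\right).
$$
It commutes with $(u,t)\mapsto(-u,-t)$. It is the identity on $\{t=0\}$ and has invertible differential there. Hence it defines new coordinates near the compact set $K_0$, in which
$$
e[x,u,t]=(x,x+tu).
$$
Let $U_0=\{|x|<\delta,\ |t|<\delta\}$ in these coordinates, with $\delta$ small. Every pair $(x,y)$ close to $(p,p)$ with $x\neq y$ has exactly one preimage in $U_0$. Moreover, the closure of $U_0$ is disjoint from $K$. In particular $K$ is compact.

{\bf Long chords.}
The set $K$ is $\sigma$-invariant. Choose a $\sigma$-invariant open neighbourhood $U$ of $K$ whose closure is compact, is disjoint from $C_0\cup U_0$, and is mapped by both components of $e$ into the chart. Write $e=(x,y)$ on $\overline U$ and put
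$$
h=(x+y,\,x-y)\colon \overline U\to\R^{2n}.
$$
Then $h^{-1}(0)=K$ and $h\circ\sigma=A\circ h$, where $A=\mathrm{diag}(\Id,-\Id)$. By Lemma \ref{free} the quotient $U/\sigma$ is a manifold, and $h$ is a section of the vector bundle
$$
(U\times\R^{2n})/(\sigma,A)\to U/\sigma.
$$
The zero set of this section is compact. Therefore a compactly supported perturbation makes it transverse to the zero section. We obtain a map $h'\colon\overline U\to\R^{2n}$ which agrees with $h$ near $\partial U$, has $0$ as a regular value, and satisfies $h'\circ\sigma=A\circ h'$. The involution $\sigma$ permutes the zeros of $h'$ without fixed points, so their number is even. Thus the mod 2 degree of $h$ on $U$ at $0$ vanishes. It follows that every regular value of $e$ close to $(p,p)$ has an even number of preimages in $U$.

{\bf Conclusion.}
Since $e$ is proper, all preimages of a point close to $(p,p)$ lie in $U_0\cup U$. By Sard's theorem there are such points which are regular values and lie outside the diagonal. This proves the first assertion. If $\mu\equiv1$ and the paths are embedded, then $\pi(\vp_t(v))\neq\pi(v)$ for $t\neq0$. Hence $K$ is empty, and the second assertion follows.
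\end{proof}

Fix $p\in M$ and identify $\pi^{-1}(p)$ with the unit sphere in $\R^n$. The map
$$
C(p)\to\RP^n,\qquad [u,t]\mapsto\left[\cos\tfrac t2:\,u\sin\tfrac t2\right],
$$
collapses $C_0\cap C(p)$ to the point $o=[1:0]$ and is a diffeomorphism elsewhere. The second component of $e$ therefore induces a continuous map
$$
E_p\colon\RP^n\to M,\qquad E_p(o)=p,
$$
which is smooth outside $o$. A point $q\neq p$ is a regular value of $E_p$ if and only if $(p,q)$ is a regular value of $e$, and the two preimages correspond bijectively.

\begin{proposition}\label{exp}
Assume that all multiplicities are odd. Then $M$ is compact, and for every $p$ the map $E_p$ has non-zero mod 2 degree. The homomorphism
$$
E_p^*\colon H^*(M;\Z_2)\to H^*(\RP^n;\Z_2)
$$
is injective.
\end{proposition}
\begin{proof}
By Proposition \ref{degree} the image of $E_p$ contains all regular values. It is dense and compact, hence equal to $M$. The same proposition gives the degree. Let $\alpha\neq0$ be a homogeneous class on $M$. By Poincar\'e duality there is a class $\beta$ such that $\alpha\beta$ generates $H^n(M;\Z_2)$. Then $E_p^*(\alpha)E_p^*(\beta)\neq0$, and so $E_p^*(\alpha)\neq0$.
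\end{proof}

\section{Cohomology Ring}
We will use the following theorem of J.~F.~Adams \cite{A}. Its last assertion is due to H.~Toda \cite{T}.

\begin{theorem}\label{adams}
Let $Y$ be a finite complex with $H^*(Y;\Z_2)=\Z_2[x]/(x^{m+1})$, where $m\geq2$. Then $\deg x\in\{1,2,4,8\}$. If $\deg x=8$ then $m=2$.
\end{theorem}

Let $c\in\pi_1(M,p)$ be the class of the loop $t\mapsto\pi(\vp_t(v))$, $t\in[0,2\pi]$, where $v\in\pi^{-1}(p)$. It does not depend on $v$, because $\pi^{-1}(p)$ is connected.

\begin{lemma}\label{cover}
The class $c$ is central and $c^2=1$. Let $M'\to M$ be the covering with $\pi_1(M')=\langle c\rangle$. If all multiplicities on $M$ are odd, then the lifted path geometry on $M'$ is periodic with odd multiplicities, and the deck group
$$
G=\pi_1(M)/\langle c\rangle
$$
is finite of odd order.
\end{lemma}
\begin{proof}
By \eqref{reverse} the loop defined by $r(v)$ is the reverse of the loop defined by $v$. Hence $c=c^{-1}$. Any loop at $p$ lifts to a loop $v(s)$ in $S$, because the fibres of $\pi$ are connected. The torus $(s,t)\mapsto\pi(\vp_t(v(s)))$ shows that the class of this loop commutes with $c$.

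The projections of all orbits $t\mapsto\vp_t(v)$ are freely homotopic to $c$, so they lift to closed loops in $M'$. Thus the action of $S^1$ lifts to the bundle $S'$ of tangent rays of $M'$. The isotropy group of a point of $S'$ is contained in that of its image in $S$. Therefore the lifted action is effective and has odd multiplicities. By Proposition \ref{exp} the manifold $M'$ is compact, so $G$ is finite. The map $E_p$ is the composition of $E_{p'}$, where $p'\in M'$ lies over $p$, with the covering. Since its mod 2 degree is non-zero, $|G|$ is odd.
\end{proof}

\begin{theorem}\label{cohomology}
Let $M$ carry a periodic path geometry whose multiplicities are all odd. Then $M$ is compact, and $\pi_1(M)$ is finite of order not divisible by 4. The graded ring $H^*(M;\Z_2)$ is that of $S^n$, $\RP^n$, $\CP^{n/2}$, $\HP^{n/4}$ or $\OP^2$. The universal covering $\widetilde M$ has the $\Z_{(2)}$-cohomology ring of $S^n$, $\CP^{n/2}$, $\HP^{n/4}$ or $\OP^2$.
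\end{theorem}
\begin{proof}
The first assertion follows from Proposition \ref{exp} and Lemma \ref{cover}.

{\bf The mod 2 ring.}
By Proposition \ref{exp} we may regard $H^*(M;\Z_2)$ as a graded subring of
$$
H^*(\RP^n;\Z_2)=\Z_2[a]/(a^{n+1}).
$$
It is spanned by the classes $a^j$ with $j$ in some set $J\subseteq\{0,\ldots,n\}$. This set contains $0$ and $n$. It is closed under sums which do not exceed $n$. By Poincar\'e duality it is invariant under $j\mapsto n-j$.

Let $k$ be the least positive element of $J$. By duality $J$ has no element strictly between $n-k$ and $n$. Take $j\in J$ and the largest $i\geq0$ with $j+ik\leq n$. Then $j+ik\in J$ and $j+ik>n-k$, so that $j+ik=n$. Thus all elements of $J$ are congruent to $n$ modulo $k$. Since $0\in J$, we get $n=mk$ and $J=\{0,k,\ldots,mk\}$. Therefore
\begin{equation}\label{truncated}
H^*(M;\Z_2)=\Z_2[x]/(x^{m+1}),\qquad x=a^k.
\end{equation}
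For $m=1$ this is the ring of $S^n$. For $m\geq2$ Theorem \ref{adams} gives the remaining rings of the list.

{\bf The universal covering.}
Assume first that $c\neq1$. Then $\pi_1(M')=\Z_2$. The map $E_{p'}$ is injective on $H^1(M';\Z_2)$, so it induces an isomorphism of fundamental groups. It lifts to a map $S^n\to\widetilde M$ of the double coverings, with the same number of preimages of a regular value. The lift has odd degree. By Poincar\'e duality it is injective on cohomology with coefficients in $\Z_{(2)}$. Hence $\widetilde M$ has the $\Z_{(2)}$-cohomology of $S^n$.

Assume now that $c=1$. Then $\widetilde M=M'$, and \eqref{truncated} holds for $\widetilde M$ with $k\geq2$. No two consecutive mod 2 cohomology groups are non-zero. By the universal coefficient theorem the integral cohomology has no 2-torsion. Thus $H^*(\widetilde M;\Z_{(2)})$ is free, and its reduction modulo 2 is the ring \eqref{truncated}. The powers of a lift of $x$ reduce to a basis, so they form a basis. We get $H^*(\widetilde M;\Z_{(2)})=\Z_{(2)}[x]/(x^{m+1})$.
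\end{proof}

\section{Homotopy Type}
In this section the path geometry is tame Zoll, so that $S^1$ acts freely on $S$. We first remove the odd part of the fundamental group.

\begin{lemma}\label{odd}
For a tame Zoll path geometry the group $G$ is trivial.
\end{lemma}
\begin{proof}
Suppose that $g\in G$ and $g\neq1$. The rational cohomology of $M'$ injects into that of $\widetilde M$. By Theorem \ref{cohomology} all Betti numbers of $M'$ are at most one. Since $g$ has odd order, it acts trivially on $H^*(M';\Q)$.

Let $n$ be even. Then the rational cohomology of $M'$ lies in even degrees, and the Lefschetz number of $g$ is positive. This is impossible for a non-trivial deck transformation.

Let $n$ be odd. Then $\widetilde M$ is a rational homology sphere. Since $\chi(M')=0$, the same is true of $M'$, and in particular $M'$ is orientable. The Euler class of $M'$ vanishes. Hence $H^j(S';\Q)$ is one-dimensional for
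$$
j=0,\quad n-1,\quad n,\quad 2n-1,
$$
and is zero otherwise. Again $g$ acts trivially on these groups.

Consider the closed manifold $N'=S'/S^1$ of oriented paths of $M'$. The transformation $g$ commutes with the action of $S^1$ and so acts on $N'$. It has no fixed point there. Indeed, if $g(v)=\vp_t(v)$ for some $v\in S'$, then $\vp_t$ fixes the image of $v$ in $S$. Hence $t=0$ and $g(v)=v$, which is impossible.

Let $\ve\in H^2(N';\Q)$ be the Euler class of the bundle $S'\to N'$. We use the same symbol for multiplication by this class. The Gysin sequence gives $g$-equivariant exact sequences
\begin{equation}\label{gysin}
0\to(\coker\,\ve)^j\to H^j(S';\Q)\to(\ker\ve)^{j-1}\to0.
\end{equation}
We claim that $N'$ has no rational cohomology in odd degrees. Otherwise, let $i$ be the lowest and $j$ the highest odd degree in which it is non-zero. Then $(\coker\,\ve)^i\neq0$, and \eqref{gysin} gives $i\geq n$. Moreover $(\ker\ve)^j\neq0$, so that $H^{j+1}(S';\Q)\neq0$. But $j+1$ is even and greater than $n$, a contradiction.

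By \eqref{gysin} the transformation $g$ acts trivially on $\coker\,\ve$. It fixes $\ve$ and has finite order. By induction on the degree it acts trivially on $H^*(N';\Q)$. Its Lefschetz number on $N'$ is therefore positive, although it has no fixed point. This contradiction proves the lemma.
\end{proof}

We can now prove a more detailed version of the main theorem.

\begin{theorem}\label{full}
Let $M$ carry a tame Zoll path geometry. Then the conclusions of Theorem \ref{cohomology} hold and $\pi_1(M)=\langle c\rangle$ has order at most two. Moreover:
\begin{itemize}
\item[(a)] if the paths are embedded and $c\neq1$, then $M$ is homotopy equivalent to $\RP^n$;
\item[(b)] if the paths are embedded, $c=1$ and $n$ is odd, then $M$ is homeomorphic to $S^n$;
\item[(c)] if $c=1$ and $n=4$, then $M$ is homeomorphic to $S^4$ or $\CP^2$;
\item[(d)] if $c=1$ and $n=6$, then $M$ is homeomorphic to $S^6$ or has the integral homology groups of $\CP^3$.
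\end{itemize}
\end{theorem}
\begin{proof}
The assertion about $\pi_1(M)$ is Lemma \ref{odd}. Below we use the fact that a closed manifold homotopy equivalent to $S^n$ is homeomorphic to $S^n$ (see \cite{Sm} for $n\geq5$, \cite{F} for $n=4$, and \cite{MT} for Perelman's theorem in dimension 3). We also recall that a map of degree $\pm1$ between closed oriented manifolds is surjective on integral homology.

{\bf Embedded paths.}
By Proposition \ref{degree} we can choose $p$ so that $E_p$ has a regular value with exactly one preimage.

In case (a) the map $E_p$ is injective on $H^1(M;\Z_2)$, hence it induces an isomorphism of fundamental groups. Its lift $S^n\to\widetilde M$ also has a regular value with one preimage. The lift has degree $\pm1$ and is therefore an isomorphism on integral homology. Both spaces are simply connected, so the lift is a homotopy equivalence. Thus $E_p$ induces isomorphisms of all homotopy groups, and it is a homotopy equivalence by Whitehead's theorem.

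In case (b) both $\RP^n$ and $M$ are orientable, and $E_p$ has degree $\pm1$. For $0<j<n$ the group $H_j(M;\Z)$ is a quotient of $H_j(\RP^n;\Z)$, so its order is at most two. By Theorem \ref{cohomology} its order is odd. Hence it vanishes, and $M$ is a homotopy sphere.

{\bf Dimension four.}
By Theorem \ref{cohomology} we have $b_2(M)\leq1$, so the intersection form of $M$ is zero or $(\pm1)$. By Freedman's theorem \cite{F} a closed simply connected smooth 4-manifold is determined up to homeomorphism by this form. This proves (c).

{\bf Dimension six.}
By Theorem \ref{cohomology} the manifold $M$ has the $\Z_{(2)}$-cohomology of $S^6$ or $\CP^3$. In particular $\chi(M)$ equals 2 or 4. We have to exclude odd torsion. Let $\ell$ be an odd prime. In the rest of the proof cohomology has coefficients in $\Z/\ell$.

The Euler class of $M$ generates $H^6(M)$, and $H^1(M)=H^5(M)=0$. The Gysin sequence of $S\to M$ gives
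\begin{equation}\label{six}
H^3(S)=H^3(M),\qquad H^6(S)=0,\qquad H^{10}(S)=0.
\end{equation}
The map $r$ covers the identity of $M$ and preserves the orientation of the fibres $S^5$. Hence it acts trivially on the image of $\pi^*$ and on the quotient of $H^*(S)$ by this image. Since $r$ is an involution and $\ell$ is odd, it acts trivially on $H^*(S)$.

By \eqref{reverse} the map $r$ induces an involution of the 10-dimensional manifold $N=S/S^1$. Let $H^j_\pm\subseteq H^j(N)$ be its eigenspaces for the eigenvalues $\pm1$. The map $r$ reverses the orientation of the fibres of $S\to N$. Therefore it changes the sign of the Euler class $\ve$ and anticommutes with integration over the fibres. The Gysin sequence of $S\to N$ splits into two parts. The first says that
$$
\ve\colon H^{j-2}_+\to H^j_-
$$
is an isomorphism for every $j$. The second is the exact sequence
$$
H^j_+\to H^j(S)\to H^{j-1}_-\to H^{j+1}_+.
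$$
Together they give exact sequences
\begin{equation}\label{quaternion}
H^j_+\to H^j(S)\to H^{j-3}_+\xrightarrow{\ \ve^2\ }H^{j+1}_+.
\end{equation}
We take $j=6$ and $j=10$ and use \eqref{six}. We obtain injections
$$
H^3_+\to H^7_+\to H^{11}_+=0,
$$
so that $H^3_+=0$. Now \eqref{quaternion} with $j=3$ shows that $H^3(M)$ injects into the one-dimensional space $H^0_+$. On the other hand, the cup product is a non-degenerate skew form on $H^3(M)$, so this space has even dimension. Hence $H^3(M)=0$.

By the universal coefficient theorem $H_2(M;\Z)$ and $H_3(M;\Z)$ have no $\ell$-torsion. The other homology groups of a closed simply connected 6-manifold are free. Thus $M$ has the integral homology of $S^6$ or $\CP^3$. In the first case it is a homotopy sphere.
\end{proof}

\begin{remark}
Theorem \ref{main} is contained in Theorem \ref{full}.
\end{remark}

\section{Role of the Assumptions}
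Round lens spaces show how the multiplicities enter. Let $\Z_q$ act on $S^3\subset\mathbb{C}^2$ by scalar multiplication. If $q$ is odd, then the geodesics of $S^3/\Z_q$ have multiplicities 1 and $q$. Hence in Lemma \ref{odd} tameness cannot be replaced by the assumption of Theorem \ref{cohomology}. If $q=4$, then a generic geodesic has length $\pi$ and the Hopf fibres have length $\pi/2$, so the multiplicities are 1 and 2. The generator of $H^1(S^3/\Z_4;\Z_2)$ has square zero. Hence Theorem \ref{cohomology} does not hold as stated if even multiplicities are allowed.

Finally, we consider \emph{oriented path geometries}. These are line fields $\XX$ on $S$ which satisfy $\pi_*(\XX(v))=\R v$ but need not be $r$-invariant. In the variational theory reversibility is not needed \cite{FLS}. In our setting it cannot be dropped. The following construction imitates the small circular orbits of a charge in a strong magnetic field.

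\begin{proposition}
Every closed almost complex manifold carries an oriented path geometry which is generated by a free action of $S^1$ on $S$ and whose paths are embedded circles.
\end{proposition}
\begin{proof}
Let $J$ be the almost complex structure. Choose a Riemannian metric for which $J$ is orthogonal, and identify $S$ with the unit tangent bundle. For a unit vector $w\in T_yM$ let $\Psi_\delta(w)\in S$ be the ray of the vector
$$
(d\exp_y)_{\delta w}(Jw)\in T_{\exp_y(\delta w)}M.
$$
For small $|\delta|$ this is a smooth family of maps $S\to S$, and $\Psi_0=J$ is a diffeomorphism. Since $S$ is compact, we can fix $\delta>0$, smaller than the injectivity radius, for which $\Psi_\delta$ is a diffeomorphism. Put
$$
\vp_t=\Psi_\delta\circ e^{tJ}\circ\Psi_\delta^{-1}.
$$
This is a free action of $S^1$. The orbit of $\Psi_\delta(w)$ projects to the embedded circle
$$
t\mapsto\exp_y(\delta e^{tJ}w).
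$$
The velocity of this circle at time $t$ lies in the ray $\Psi_\delta(e^{tJ}w)$. Hence the generator of the action spans an oriented path geometry.
\end{proof}

For example, the tori $T^{2m}$ and the product $S^2\times S^2$ carry such families of oriented circles. By Theorem \ref{main} they carry no tame Zoll path geometry, and in particular no tame Zoll projective structure.

\end{document}
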